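\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{q}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{On the existence of minimal extensions of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dorsey and Mesyan divided the minimal extensions of a prime ring into five types. We extend their classification to arbitrary rings, modulo the conductor, and determine for large classes of rings which types occur. A prime Goldie ring $R$ has a prime minimal ideal extension if and only if it is not an order in a finite-dimensional algebra over an algebraic extension of $\mathbb Q$ or $\F_p$. It then has $2^{|R|}$ of them. A simple ring that is countable, noetherian, or a domain is a maximal subring of a simple ring, unless it is a matrix ring over $\overline{\F}_p$. Four questions of Dorsey and Mesyan about fields are answered along the way.
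\end{abstract}

\section{Introduction}

Rings are associative and unital, and subrings contain $1$. A \emph{rng} need not have a unity. If $R$ is a maximal subring of $S$, then $S$ is called a \emph{minimal extension} of $R$. An \emph{$R$-rng} is a rng $I$ with a compatible unital $(R,R)$-bimodule structure. It is \emph{minimal} if it has exactly two $R$-subrngs. We write $\Hom_R(I,I')$ for the set of maps that preserve both structures, and $\ann_R(I)$ for $\{r\in R: rI=Ir=0\}$. The \emph{ideal extension} $E(R,I)$ is the ring $R\oplus I$ in which $I$ is an ideal. It is a minimal extension of $R$ exactly when $I$ is minimal \cite[Lemma 2.4]{DM}. When $I^2=0$ it is written $R\propto I$.

The commutative theory goes back to Ferrand and Olivier \cite{FO}, and the commutative minimal extensions of a domain were classified by Dobbs and Shapiro \cite{DS}. Dorsey and Mesyan \cite[Theorem 5.1]{DM} proved that a minimal extension of a prime ring $R$ has exactly one of the following types, where $I$ is a minimal $R$-rng with $I^2\ne0$.
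\begin{enumerate}
\item[(P)] A prime ring in which no nonzero ideal meets $R$ trivially.
\item[(PI)] $E(R,I)$, with $\ann_R(I)=0$ and $\Hom_R(I,R)=0$.
\item[(SR)] $E(R,I)$, with $\ann_R(I)\neq0$ and $\Hom_R(I,R/\ann_R(I))=0$.
\item[(SI)] $E(R,I)$, with $I$ a minimal ideal of a prime quotient of $R$.
\item[(N)] $R\propto M$, with $M$ a simple bimodule.
\end{enumerate}
The prime extensions are those of the first two types. Conductors and ideals in noncommutative minimal extensions have since been studied by Azarang \cite{Az1,Az2}, who has also treated maximal subrings of division rings \cite{Az3}.

Every maximal ideal of $R$ gives an extension of type (SI) and one of type (N). The classification does not say when the other three types occur, and \cite{DM} leaves this open even for fields. Its examples of type (PI) are due to Bergman. They are extensions of a direct limit of matrix rings and of the fields between $F(t)$ and $F((t))$. We know of no later existence criterion.

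The purpose of this article is to supply such criteria. Call a prime ring \emph{arithmetic} if it satisfies a polynomial identity and the fraction field of its center is algebraic over the prime field. Call a simple ring $R$ \emph{moderate} if it is countable, or $|Z(R)|=|R|$, or it has the descending chain condition on left annihilators and on right annihilators. This covers simple one-sided noetherian rings, simple domains, and simple algebras of countable dimension over any field. ``Goldie'' and ``noetherian'' will always mean ``on at least one side''.

In Section~\ref{arbitrary} we show that, modulo its conductor, a minimal extension of an arbitrary ring has one of the above types or one further type. Section~\ref{generic} develops a method of imposing many relations on a ring without collapsing it. In Sections~\ref{prime} and~\ref{simple} we use that method to prove the following.

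\begin{thmnonum}
Let $R$ be a prime Goldie ring or a moderate simple ring.
\begin{enumerate}
\item $R$ has an extension of type {\rm(PI)} if and only if $R$ is not arithmetic.
\item If $R$ is simple, then it has a non-artinian extension of type {\rm(P)} if and only if it is not arithmetic. It has some extension of type {\rm(P)} if and only if it is not of the form $\M_n(\overline{\F}_p)$.
\item If $R$ satisfies a polynomial identity and is not simple, then its extensions of type {\rm(P)} are, up to $R$-isomorphism, its minimal extensions inside its classical ring of quotients.
\item If $R$ is noetherian or satisfies a polynomial identity, then it has an extension of type {\rm(SR)} if and only if $R/P$ is not arithmetic for some nonzero prime ideal $P$.
\end{enumerate}
If $R$ is not arithmetic, then the extensions in {\rm(1)}, and the non-artinian extensions in {\rm(2)}, each form $2^{|R|}$ $R$-isomorphism classes, the largest number possible.
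\end{thmnonum}

The case of fields answers Questions 6.5, 6.10, 6.13 and 6.14 of \cite{DM}; see Corollary~\ref{fields}. The hypothesis on $R$ in (1) cannot simply be dropped (Example~\ref{counter}). We have not been able to decide whether moderateness is needed for simple rings.

Our construction resembles the embedding theorems of Ol'shanskii and Obraztsov for groups \cite{Ob}, in that one relation is imposed for each element that must become a generator. Control of the quotient through leading terms is in the tradition of \cite{Be} and \cite{An}. A different small cancellation theory for rings appears in \cite{AKPR}. No results from these four papers are used.

\section{Minimal extensions of arbitrary rings}\label{arbitrary}

The \emph{conductor} of $R\subseteq S$ is the largest ideal of $S$ contained in $R$. The following reduction is elementary. The facts about one-sided conductors in its proof are due to Azarang \cite[Section 2]{Az1}.

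\begin{thm}\label{reduction}
Let $S$ be a minimal extension of an arbitrary ring $R$, with conductor $C$. Put $\bar R=R/C$ and $\bar S=S/C$. Then exactly one of the following holds.
\begin{enumerate}
\item $\bar R$ is prime, and $\bar S$ is an extension of $\bar R$ of type {\rm(P)}, {\rm(PI)} or {\rm(SI)}.
\item $\bar S\cong\bar R\propto M$ for a simple bimodule $M$.
\item $\bar S$ is prime, $\bar R$ is not semiprime, and $\bar R$ is the idealizer of a right ideal of $\bar S$.
\end{enumerate}
\end{thm}
\begin{proof}
The cases are distinguished by the semiprimeness of $\bar R$ and $\bar S$. We may assume $C=0$.

Suppose that a nonzero ideal $I$ of $S$ meets $R$ trivially. Then $S=E(R,I)$, and $\ann_R(I)=0$ because it is an ideal of $S$. If $I^2=0$, then (2) holds. Otherwise $\ann_R(I)$ is a prime ideal \cite[Lemma 2.1]{DM}, and (1) follows from the classification above.

Suppose instead that every nonzero ideal of $S$ meets $R$ nontrivially. If $S$ were not prime, it would have nonzero ideals $I,I'$ with $II'=I'I=0$. As $S=R+I'$, the set $R\cap I$ would be a nonzero ideal of $S$, contrary to $C=0$. So $S$ is prime.

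Let $\mathfrak a=\{r\in R:rS\subseteq R\}$ and $\mathfrak b=\{r\in R:Sr\subseteq R\}$. If $A,A'$ are ideals of $R$ not contained in $\mathfrak a$, then the subrings $R+AS$ and $R+A'S$ equal $S$, and hence $R+AA'S=S$. Thus $\mathfrak a$ is a prime ideal of $R$, and likewise so is $\mathfrak b$. If either is zero, then (1) holds.

Otherwise, $S\mathfrak b\mathfrak aS\subseteq R$ gives $\mathfrak b\mathfrak a=0$, whereas $\mathfrak a\mathfrak b=\mathfrak aS\mathfrak b\ne0$. So $\mathfrak a\cap\mathfrak b$ is a nonzero ideal of $R$ of square zero. The right ideal $\mathfrak a$ of $S$ is not two-sided, so its idealizer is $R$. This gives (3).
\end{proof}

For rings with a polynomial identity, type (P) gives nothing beyond overrings unless $R$ is simple. For commutative extensions of domains, see \cite{SSY}. Here we assume nothing about $S$. We use Posner's theorem: inverting the nonzero central elements of a prime ring with a polynomial identity gives a finite-dimensional central simple algebra.

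\begin{prop}\label{overring}
Let $R$ be a non-simple prime ring with a polynomial identity, and let $Q$ be its ring of quotients. A minimal extension $S$ of $R$ has type {\rm(P)} if and only if it embeds in $Q$ over $R$.
\end{prop}
\begin{proof}
Sufficiency is clear. Suppose that $S$ has type (P), and let $z$ range over the nonzero elements of $Z(R)$. The set $S'=\{s\in S:zs\in R\text{ for some }z\}$ is a subring containing $R$. If $S'=S$, then $s\mapsto z^{-1}(zs)$ is a homomorphism $S\to Q$. Its kernel meets $R$ trivially, and so is zero. It remains to rule out $S'=R$.

If $S'=R$, then for each $z$ we have $R+zS=S$ and $zS\cap R=zR$. Hence $zS$ is an ideal of $S$, and $S/zS\cong R/zR$. Now $\bigcap_z zR$ is an ideal of $Q$ contained in $R\ne Q$, so it is zero. Therefore $\bigcap_z zS=0$. It follows that $Z(R)\subseteq Z(S)$ and that $S$ satisfies the identities of $R$.

If $Z(S)\subseteq R$, then the quotient rings of $R$ and $S$ have the same center and degree, which forces $S'=S$. So there is some $y\in Z(S)\setminus R$. Since $y^2\in R$ or $y\in R[y^2]$, the element $y$ is a root of a nonzero polynomial over $R$. Nonzero ideals of $R$ meet its center, so we may take the leading coefficient to be some $z$. Then $zy\notin R$ is a root of a monic polynomial, and $S=R[zy]$ is a finitely generated left $R$-module.

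But each $z$ acts bijectively on $S/R$, so $S/R$ is a nonzero $Q$-module. Hence the simple $Q$-module, and with it $Q$, is finitely generated over $R$. This gives $zQ\subseteq R$ for some $z$, and so $Q=R$, a contradiction.
\end{proof}

\section{Generic relations}\label{generic}

In this section $F$ is a finite or countable field, and $Q$ is an $F$-algebra of infinite dimension $\kappa$, with a fixed basis $\BB$. Unmarked tensor products are over $F$. For subspaces $U,V$ of $Q$, we write $UV$ for the span of the products, and $U^k$ for the $k$-fold product. Given an ordinal $\alpha<\kappa$, a subspace is \emph{$\alpha$-small} if it has finite dimension (when $\kappa=\aleph_0$) or dimension at most $|\alpha|+\aleph_0$ (when $\kappa>\aleph_0$). In both cases its dimension is less than $\kappa$.

Let $T=\bigoplus_{n\ge0}T_n$ be the $F$-algebra obtained by freely adjoining an element $x$ to $Q$, graded by degree in $x$. Then $T_n\cong Q^{\otimes(n+1)}$ is spanned by the \emph{words} $a_0xa_1x\cdots xa_n$. We call $a_k\in Q$ the \emph{letter in position $k$}. We use the identifications
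\[
T_{k+m}=T_k\otimes_QT_m=Q^{\otimes k}\otimes T_m .
\]
Under the second, $T_kJ=Q^{\otimes k}\otimes J$ for any ideal $J$. A left $Q$-linear map between such spaces has \emph{left bound} $U$ if it sends words with first letter $1$ to sums of words with first letter in $U$. Right bounds are defined symmetrically. A bimodule map is \emph{bounded by} $U$ if $U$ is both a left and a right bound.

Our relations will be allowed to overlap one another. They are kept independent by two outer coefficients $r$ and $s$, each chosen in general position with respect to what came before. The next definition and proposition form a single recursion on $\lambda$: the map $\pi_\alpha$ in the definition is the one that the proposition attaches to the initial segment of length $\alpha$.

\begin{defn}\label{genericdef}
Let $\lambda\le\kappa$. Consider elements
\[
\rho_\alpha=\sum_{i,j\in\{0,1\}}r_\alpha^{\,i}\,w_{\alpha,ij}\,s_\alpha^{\,j}\qquad(\alpha<\lambda),
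\]
where $r_\alpha,s_\alpha\in Q$, $r_\alpha^0=s_\alpha^0=1$, $w_{\alpha,ij}\in T_{d_\alpha}$, and $d_\alpha=2e_\alpha>0$. Let $J_\alpha$ be the ideal generated by the $\rho_\beta$ with $\beta<\alpha$. The sequence is \emph{generic} if there are pairwise disjoint finite sets $\Sigma_\alpha\subseteq\BB$, $\alpha$-small subspaces $B_\alpha$, and bimodule maps $\theta_{\alpha,ij}:T_{d_\alpha}\to Q\otimes Q$ with the following properties.
\begin{enumerate}
\item[(G1)] $\theta_{\alpha,ij}$ vanishes on $J_\alpha\cap T_{d_\alpha}$, and $\theta_{\alpha,ij}(w_{\alpha,kl})=\delta_{ik}\delta_{jl}\,1\otimes1$. Moreover, $\theta_{\alpha,ij}$ is the map $\pi_\alpha\otimes_Q\pi_\alpha$ on $T_{e_\alpha}\otimes_QT_{e_\alpha}$, followed by a bimodule map that kills every word whose middle letter is in $\BB\setminus\Sigma_\alpha$.
\item[(G2)] $B_\alpha$ contains $1$, the letters of the $w_{\alpha,ij}$, and $B_\beta^2+s_\beta B_\beta^2$ for all $\beta<\alpha$. It bounds the $\theta_{\alpha,ij}$, and it bounds $\pi_\alpha$ in degrees less than $d_\alpha$.
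\item[(G3)] $br_\alpha\notin B_\alpha^{d_\alpha+1}$ for all nonzero $b\in B_\alpha^{d_\alpha+1}$.
\item[(G4)] $s_\alpha b\notin B_\alpha^2Y_\alpha$ for all nonzero $b\in B_\alpha^2Y_\alpha$. Here $Y_\alpha$ is the sum of all products $X_{\beta_1}\cdots X_{\beta_m}$ with $\alpha\ge\beta_1>\dots>\beta_m$, and $X_\beta=B_\beta^{d_\beta}(B_\beta+r_\beta B_\beta)$.
\end{enumerate}
\end{defn}

Note that $Y_\alpha$ is $\alpha$-small and does not depend on $s_\alpha$. Define $\Phi_\alpha:Q\otimes T\to T$ by $\Phi_\alpha(b\otimes t)=b\rho_\alpha t$.

\begin{prop}\label{machine}
Let $(\rho_\alpha)$ be a generic sequence of length $\lambda<\kappa$, and put $J=J_\lambda$.
\begin{enumerate}
\item There is a degree-preserving bimodule projection $\pi_\lambda:T\to T$ with kernel $J$, which has a $\lambda$-small bound in each degree.
\item If a finite sum $\sum_\alpha\Phi_\alpha(\tau_\alpha)$, with $\tau_\alpha\in Q\otimes T_{n-d_\alpha}$, lies in $T_1J$, then each $\tau_\alpha$ lies in $Q\otimes J$.
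\item If $xt\in J$, then $t\in J$.
\end{enumerate}
\end{prop}
\begin{proof}
By (G3) and (G4), we can fix, once and for all, linear maps $\varepsilon_\alpha:Q\oplus Q\to Q$ and $\gamma_\alpha:Q\to Q$ such that
\begin{gather*}
\varepsilon_\alpha(b,br_\alpha)=b\quad(b\in Q),\qquad \varepsilon_\alpha(B_\alpha^{d_\alpha+1}\oplus B_\alpha^{d_\alpha+1})=0,\\
\gamma_\alpha(s_\alpha b-b')=b\quad(b,b'\in B_\alpha^2Y_\alpha).
\end{gather*}
In degree $0$ let $\pi_\lambda$ be the identity. By induction on $n\ge1$, we construct bimodule maps $D^0_\alpha,D^1_\alpha:T_n\to Q\otimes T_{n-d_\alpha}$, zero when $n<d_\alpha$, such that:
\begin{enumerate}
\item[(a)] $D^i_\alpha(b\rho_\alpha t)\in br_\alpha^{\,i}\otimes t+Q\otimes J$ for $b\in Q$ and $t\in T_{n-d_\alpha}$;
\item[(b)] $D^i_\alpha$ sends $J_\alpha+T_1J$ into $Q\otimes J$;
\item[(c)] $D^i_\alpha$ has left bound $B_\alpha^{d_\alpha}$;
\item[(d)] each element of $T_n$ is killed by all but finitely many $D^i_\alpha$.
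\end{enumerate}
Subspaces of $T$ are tacitly intersected with the relevant homogeneous component. The construction is carried out for all initial segments of the sequence simultaneously. We suppress the segment from the notation until Step 3.

\emph{Step 1: auxiliary maps.} Suppose that the $D^i_\alpha$ are given in degree $n$. Put $E_\alpha=(\varepsilon_\alpha\otimes1)\circ(D^0_\alpha,D^1_\alpha)$. This map is right $Q$-linear, and it satisfies (a) with $i=0$, (b) and (d). By (c), it vanishes on $B_\alpha xT$. For $\nu\le\lambda$ define
\[
\Pi_\nu=\prod_{\alpha<\nu}(1-\Phi_\alpha D^0_\alpha),\qquad P_\nu=\prod_{\nu\le\alpha<\lambda}(1-\Phi_\alpha E_\alpha),
\]
with the factors applied in decreasing order of $\alpha$. To evaluate such a product on an element, apply the factor of largest index that moves it, then the factor of largest smaller index that moves the result, and so on. This is possible by (d), and it stops because the indices decrease. The value agrees with that of every sufficiently large finite subproduct, so the product is linear.

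By (a) and (b), the factor of index $\alpha$ sends $Q\rho_\alpha T$ into $T_1J$, and it is the identity modulo $T_1J$ on $J_\alpha+T_1J$. We obtain the following.
\begin{enumerate}
\item[(i)] $\Pi_\nu$ is a bimodule map, congruent to the identity modulo $J$, and it sends $J_\nu+T_1J$ into $T_1J$. The map $\Pi_{\alpha+1}$ has left bound $Y_\alpha$, since the factor of index $\beta$ has left bound $X_\beta$.
\item[(ii)] $P_\nu$ is right $Q$-linear and sends $J$ into $J_\nu+T_1J$. The map $P_0$ fixes $xT$ pointwise. By (G2), $P_{\alpha+1}$ fixes $(B_\alpha^2+s_\alpha B_\alpha^2)xT$ pointwise.
\end{enumerate}
On $T_n=Q\otimes T_{n-1}$, set $\pi_\lambda=(1\otimes\pi_\lambda)\Pi_\lambda$. This is a bimodule map that kills $J$ and is congruent to the identity modulo $J$.

Also set $\Gamma_\alpha=(\gamma_\alpha\otimes1)\Pi_{\alpha+1}P_{\alpha+1}$, where $\gamma_\alpha$ acts on the first letter. This map is right $Q$-linear, and (i) and (ii) give
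\begin{equation}\label{gamma}
\Gamma_\alpha(J)\subseteq J,\qquad \Gamma_\alpha(s_\alpha y-y')=\Pi_{\alpha+1}(y)\in y+J\quad(y,y'\in B_\alpha^2xT).
\end{equation}

\emph{Step 2: construction of $D^i_\alpha$.} Suppose that everything has been defined in degrees less than $n$. Fix $\alpha$ with $d=d_\alpha\le n$, and drop the subscript from $\rho,r,s,B,\Gamma$ and $\theta_{ij}$. Let
\[
K=J_\alpha+T_1J_{\alpha+1},\qquad K_k=K+T_kJ\quad(1\le k\le d).
\]
The space $K$ is spanned by products $p\rho_\beta p'$, where $p,p'$ are words, $\beta\le\alpha$, and $\deg p\geq1$ if $\beta=\alpha$. Relative to a position $k\le d$, such a product is of one of three kinds.
\begin{itemize}
\item If $\deg p+d_\beta\le k$, then $\beta<\alpha$, and the product lies in $(J_\alpha\cap T_k)T$.
\item If $\deg p\ge k$, then it lies in $T_kJ$.
\item Otherwise it is a sum of words whose letter in position $k$ is an inner letter of $\rho_\beta$, and hence lies in $B$.
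\end{itemize}
For $1\le k<d$, define a bimodule map on $T_n$ by
\[
\Xi_k=(1^{\otimes k}\otimes P_{\alpha+1})(\pi_\alpha\otimes_Q1),
\]
where $\pi_\alpha$ acts in degree $k$ and $P_{\alpha+1}$ in degree $n-k$.

If $y$ is a word whose letter in position $k$ lies in $B$, then the corresponding letters of $(\pi_\alpha\otimes_Q1)y$ lie in $B^2$. So (ii) gives $\Xi_k(y)=(\pi_\alpha\otimes_Q1)y\in y+K$. Next, $\Xi_k$ kills the products of the first kind. Finally, by (ii), it sends $T_kJ$ into $T_kJ_{\alpha+1}+T_{k+1}J$. Hence $\Xi_k(K_k)\subseteq K_{k+1}$. The letters of $b\rho t$ in positions $1,\dots,d-1$ all lie in $B$. Therefore $\Xi=\Xi_{d-1}\cdots\Xi_1$ satisfies
\[
\Xi(b\rho t+K_1)\subseteq b\rho t+K_d .
\]

Put $\Theta_{ij}=(\theta_{ij}\otimes_Q1)\Xi:T_n\to Q\otimes T_{n-d}$. By (G1), $\theta_{ij}(\rho)=r^i\otimes s^j$. Consider the three kinds of products with $k=d$. The map $\theta_{ij}\otimes_Q1$ kills the first kind. It sends $T_dJ$ into $Q\otimes J$, and the third kind into $Q\otimes B^2xT$. Since $K_1=J_\alpha+T_1J$, we conclude that
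\begin{equation}\label{theta}
\Theta_{ij}(b\rho t+J_\alpha+T_1J)\subseteq br^i\otimes s^jt+Q\otimes J+Q\otimes B^2xT .
\end{equation}

If $n=d$, the last two summands are zero, and we take $D^i_\alpha=\Theta_{i0}$. If $n>d$, we take
\[
D^i_\alpha=\Theta_{i0}-(1\otimes\Gamma)\big((1\otimes s)\Theta_{i0}-\Theta_{i1}\big),
\]
where $1\otimes s$ multiplies the second factor by $s$ on the left. To check this choice, take an element of $b\rho t+J_\alpha+T_1J$, and let $y_j\in Q\otimes B^2xT$ be its error term in \eqref{theta} for $j=0,1$. Modulo $Q\otimes J$, the inner bracket sends the element to $(1\otimes s)y_0-y_1$. By \eqref{gamma}, $1\otimes\Gamma$ sends this to $y_0$. So the error cancels, and (a) and (b) hold.

The first letter is changed only by $d-1$ applications of $\pi_\alpha$ and one of $\theta_{ij}$. This gives (c).

\emph{Step 3: proof of} (d). This is needed only when $\lambda$ is infinite. Call a family of linear maps \emph{tame} if, for each finite-dimensional subspace of the domain, all its images lie in one finite-dimensional space. Tameness passes to sums, to composites, and to tensor products with identity maps. We add the following to the inductive hypothesis: in each degree, the maps $\Pi_\nu$, $P_\nu$ and $\pi_\mu$ belonging to the initial segments of all lengths $\mu\le\lambda$ form a tame family.

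The maps $(\pi_\alpha\otimes_Q\pi_\alpha\otimes_Q1)\Xi$ on $T_n$, for all $\mu$ and all $\alpha$ with $d_\alpha\le n$, are built from boundedly many maps of lower degree. So they form a tame family. Let $V\subseteq T_n$ be finite-dimensional. Only finitely many members of $\BB$ occur as letters when the images of $V$ are expanded in $\BB$. As the $\Sigma_\alpha$ are disjoint, (G1) shows that $D^i_\alpha(V)=0$ for all $\alpha$ outside a finite set that does not depend on $\mu$. This proves (d). It also shows that the factors in Step 1 form a tame family.

It remains to treat the products in Step 1. We show by induction on $\nu$ that those with all indices below $\nu$ form a tame family. On an element of $V$, such a product either acts trivially, or first applies a factor with one of finitely many indices $\alpha<\nu$. In the second case the result lies in a fixed finite-dimensional space, and the rest of the product has indices below $\alpha$. The inductive hypothesis now applies. Thus the $\Pi_\nu$ and $P_\nu$, and hence the $\pi_\mu$, are tame in degree $n$.

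\emph{Step 4: conclusion.} The space $F+\sum_{\alpha<\lambda}Y_\alpha$ is a $\lambda$-small left bound for $\pi_\lambda$. All our maps change the last letter only through the $\theta_{\alpha,ij}$, the $\Phi_\alpha$, and maps of lower degree. By induction, each has a right bound inside the subalgebra generated by the $B_\alpha$, $r_\alpha$ and $s_\alpha$ for $\alpha<\lambda$. If $\kappa>\aleph_0$, this subalgebra is $\lambda$-small. If $\kappa=\aleph_0$, then all our products are finite and the bound is finite-dimensional. This proves (1).

For (2), note that $\Phi_\beta(Q\otimes J)\subseteq T_1J$. If $\alpha$ were the largest index with $\tau_\alpha\notin Q\otimes J$, applying $D^0_\alpha$ would contradict (a) and (b). For (3), if $xt\in J$ is homogeneous, then $1\otimes t=xt=P_0(xt)\in T_1J=Q\otimes J$.
\end{proof}

The \emph{leading component} of a nonzero element of $T$ is its nonzero homogeneous component of highest degree. Lower terms can be added to a generic sequence freely, in the following sense.

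\begin{cor}\label{pbw}
Let $(\rho_\alpha)$ be a generic sequence of length at most $\kappa$, generating the ideal $J$. Let $\tilde\rho_\alpha$ be any elements with leading components $\rho_\alpha$, and let $\tilde J$ be the ideal they generate. Then the leading components of the nonzero elements of $\tilde J$ are exactly the nonzero homogeneous elements of $J$.
\end{cor}
\begin{proof}
We may assume that the length is less than $\kappa$. Let $L_n$ be the span of the products $p\tilde\rho_\alpha p'$, where $p,p'$ are words and $\deg p+d_\alpha+\deg p'\le n$. The degree $n$ components of the elements of $L_n$ make up $J\cap T_n$. So it suffices to show, by induction on $n$, that any $y\in L_n$ of degree less than $n$ lies in $L_{n-1}$.

Write $y=\sum\tilde\Phi_\alpha(\tau_\alpha)+y'$, where $\tilde\Phi_\alpha(b\otimes t)=b\tilde\rho_\alpha t$, $\tau_\alpha\in Q\otimes T_{n-d_\alpha}$, and $y'\in T_1L_{n-1}+L_{n-1}$. Comparing components of degree $n$ and using Proposition~\ref{machine}(2) gives $\tau_\alpha\in Q\otimes J$. An element $t\in J\cap T_{n-d_\alpha}$ differs from an element of $L_{n-d_\alpha}$ by terms of lower degree. Hence $b\tilde\rho_\alpha t\in T_1L_{n-1}+L_{n-1}$.

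We can therefore write $y\in\sum_{b\in\BB}bxy_b+L_{n-1}$, with $y_b\in L_{n-1}$. Since $\deg y<n$, each $y_b$ has degree less than $n-1$, and so lies in $L_{n-2}$ by induction. Thus $y\in L_{n-1}$.
\end{proof}

\section{Minimal extensions of prime rings}\label{prime}

Through Theorem~\ref{existence}, $R$ is a prime ring that is not arithmetic. We assume either that $R$ is Goldie and $Q$ is its classical ring of quotients, or that $R$ is moderate simple and $Q=R$. If both apply, either choice of $Q$ is allowed. Let $Z=Z(Q)$, and let $F$ be the algebraic closure of the prime field in $Z$.

The $F$-span of $R$ is infinite-dimensional. Otherwise it would be closed under inverses, and so equal to $Q$, making $R$ arithmetic. Since $F$ is countable, this span has dimension $\kappa=|R|=|Q|=\dim_FQ$. We adopt the notation of Section~\ref{generic}.

The centralizer of $R$ in $Q$ is $Z$, and $RqQ=Q=QqR$ for every nonzero $q\in Q$. In the Goldie case the latter holds because every nonzero ideal of $R$ contains a regular element. Hence $Q$ is simple both as an $(R,Q)$-bimodule and as a $(Q,R)$-bimodule, with endomorphism ring $Z$. By Jacobson's density theorem, for $Z$-independent $f_1,\dots,f_m\in Q$ there are $a_p,a_p'\in R$ and $q_p,q_p'\in Q$ with
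\begin{equation}\label{density}
\sum_pa_pf_kq_p=\delta_{k1}=\sum_pq_p'f_ka_p'\qquad(1\le k\le m).
\end{equation}

For $\eta=\sum g_k\otimes f_k\in Q\otimes_ZQ$ and $c\in R$, put $\eta(c)=\sum g_kcf_k$. We first find elements of $R$ in general position. Part (1) of the next lemma is a variant of Amitsur's lemma on locally dependent operators \cite{Am}.

\begin{lemma}\label{position}
Let $W$ be an $F$-subspace of $Q$ of dimension less than $\kappa$.
\begin{enumerate}
\item If $V$ is a finite-dimensional $F$-subspace of $Q\otimes_ZQ$, then there is $c\in R$ such that $\eta(c)\notin W$ for all nonzero $\eta\in V$.
\item There are $r,s\in R$ such that $br\notin W$ and $sb\notin W$ for all nonzero $b\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first show that $\eta(R)$ spans a space of dimension $\kappa$ whenever $\eta\ne0$. Take the $f_k$ to be $Z$-independent, with $g_1\neq0$. By \eqref{density}, $g_1c=\sum_p\eta(ca_p)q_p$ for all $c\in R$. Together with $Qg_1R=Q$, this places $R$ in a finite sum of sets $q\,\eta(R)\,q'$, which proves the assertion.

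Let $N(c,W)=\{\eta\in V:\eta(c)\in W\}$ and $m(W)=\min_{c\in R}\dim N(c,W)$. The number $m(W)$ is nondecreasing in $W$ and is at most $\dim V$. So we may enlarge $W$ and assume that $m=m(W)$ is as large as possible for subspaces of dimension less than $\kappa$. Choose $c_1$ with $\dim N(c_1,W)=m$.

Given $c\in R$, put $W'=W+V(c)+V(c_1)$, and choose $c_2$ such that $N=N(c_2,W')$ has dimension $m$. For $c'\in\{0,c,c_1\}$, the space $N(c_2+c',W)$ is contained in $N$ and has dimension at least $m$, so it equals $N$. Subtracting, we see that $N\subseteq N(c,W)\cap N(c_1,W)$. Hence $N(c_1,W)=N\subseteq N(c,W)$. As $c$ was arbitrary, $\eta(R)\subseteq W$ for all $\eta\in N(c_1,W)$. Therefore $N(c_1,W)=0$.

(2) If $\kappa=\aleph_0$, apply (1) to $W\otimes1$ and to $1\otimes W$. Suppose that $\kappa>\aleph_0$, so that $|W|<\kappa$. If $R=Q$ and $|Z|=\kappa$, then all but fewer than $\kappa$ elements of $Z$ will do.

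In the remaining cases $Q$ has the descending chain condition on annihilators on both sides. We construct $s$, the other side being symmetric. Let $H$ be minimal among the nonzero intersections of $R$ with left annihilators in $Q$. Right multiplication by any element of $Q$ is then zero or injective on $H$. Fix $0\ne h\in H$. Since $Rh\subseteq H$, the first paragraph of the proof gives $|H|=\kappa$. Choose $t_1,\dots,t_m\in R$ with $\sum Qht_i=Q$. Then choose $h_1,\dots,h_m\in H$ in turn, so that
\[
h_it_ib\notin W+\sum_{j<i}h_jt_jW\quad\text{whenever }b\in W\text{ and }Ht_ib\ne0 .
\]
Each step excludes fewer than $\kappa$ elements. Put $s=\sum h_it_i$. For $0\neq b\in W$, some $i$ has $Ht_ib\ne0$, and the largest such $i$ shows that $sb\notin W$.
\end{proof}

We can now build a new relation out of any element that has survived the old ones.

\begin{lemma}\label{extend}
Suppose that a generic sequence of length $\alpha<\kappa$ is given, and let $u\in T_e\setminus J_\alpha$ with $e\ge1$. Then the sequence can be extended by a term $\rho_\alpha$ that is a finite sum of elements $a\,u\,c\,u\,a'$ with $a,c,a'\in R$.
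\end{lemma}
\begin{proof}
Write $\pi=\pi_\alpha$. Since $\pi(u)\ne0$, there is a linear functional $\chi$ on $Q^{\otimes(e-1)}$ such that
\[
\xi=(1\otimes\chi\otimes1)\pi(u)=\sum_m v_m\otimes v_m'\in Q\otimes Q
\]
is nonzero. For an $F$-linear functional $\psi$ on $Q\otimes_ZQ$, put
\[
\xi_\psi=\sum_{m,m'}\psi(v_m'\otimes v_{m'})\,v_m\otimes v_{m'}'.
\]
For $q,q'\in Q$, let $y\mapsto y^{q,q'}$ be the bimodule endomorphism $v\otimes v'\mapsto vq\otimes q'v'$ of $Q\otimes Q$. We claim that there is an equation
\begin{equation}\label{unit}
1\otimes1=\sum_{p=1}^Na_p\,\xi_{\psi_p}^{\,q_p,q_p'}\,a_p'\qquad(a_p,a_p'\in R).
\end{equation}

The set $\mathcal M$ of all sums of this form is a $Z\otimes Z$-module. Write $\xi=\sum\zeta_{kl}(f_k\otimes g_l)$, where the $f_k$ are $Z$-independent, the $g_l$ are $Z$-independent, $\zeta_{kl}\in Z\otimes Z$, and $\zeta=\zeta_{11}\ne0$. Given a functional $\varphi:Z\to F$, choose $\psi$ with $\psi(zg_l\otimes f_k)=\delta_{l1}\delta_{k1}\varphi(z)$ for $z\in Z$. The coefficient of $f_1\otimes g_1$ in $\xi_\psi$ is then
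\[
\zeta_\varphi=(1\otimes\varphi\otimes1)\big((\zeta\otimes1)(1\otimes\zeta)\big)\in Z\otimes Z .
\]
Applying \eqref{density} to both tensor factors shows that $\zeta_\varphi\in\mathcal M$.

Suppose that all the $\zeta_\varphi$ lie in one maximal ideal of $Z\otimes Z$, with residue field $\Omega$. Map $Z\otimes Z\otimes Z$ to $\Omega\otimes Z$ by sending the two outer factors to $\Omega$. The images of $\zeta\otimes1$ and $1\otimes\zeta$ are nonzero, since both maps $Z\to\Omega$ are injective, and their product is zero. But $\Omega\otimes Z$ is a domain, because $F$ is perfect and algebraically closed in $Z$. So the $\zeta_\varphi$ generate the unit ideal, and \eqref{unit} follows.

Let $B$ be an $\alpha$-small space that contains $1$ and all earlier $B_\beta$ and $\Sigma_\beta$, and that bounds $\pi$ in degree $e$. Let $W\supseteq B^3$ be an $\alpha$-small space spanned by a subset of $\BB$. Let $V$ be the $F$-span of the elements $v_m'\otimes v_{m'}$ in $Q\otimes_ZQ$. By $4N$ applications of Lemma~\ref{position}(1), choose $c_{p,ij}\in R$ so that the map
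\[
V^{\oplus 4N}\to Q/W,\qquad(\eta_{p,ij})\mapsto\sum\eta_{p,ij}(c_{p,ij}),
\]
is injective. There are then functionals $\varphi_{p,ij}$ on $Q$, vanishing on $W$ and outside a finite set $\Sigma_\alpha\subseteq\BB\setminus W$ of basis elements, such that
\[
\varphi_{p,ij}(\eta(c_{p',kl}))=\delta_{pp'}\delta_{ik}\delta_{jl}\,\psi_p(\eta)\qquad(\eta\in V).
\]
For $t\in T_{2e}$, define
\begin{align*}
w_{\alpha,ij}&=\sum_pa_p\,u\,c_{p,ij}\,u\,a_p',\\
\theta_{\alpha,ij}(t)&=\sum_p\big((1\otimes\chi\otimes\varphi_{p,ij}\otimes\chi\otimes1)(\pi\otimes_Q\pi)(t)\big)^{q_p,q_p'}.
\end{align*}
By \eqref{unit}, $\theta_{\alpha,ij}(w_{\alpha,kl})=\delta_{ik}\delta_{jl}\,1\otimes1$.

Consider a product of degree $2e$ consisting of an earlier $\rho_\beta$ between two words. If $\rho_\beta$ lies within one half, the product is killed by $\pi\otimes_Q\pi$. Otherwise its middle letters lie in $B$, and those of its image under $\pi\otimes_Q\pi$ lie in $B^3\subseteq W$. So $\theta_{\alpha,ij}$ vanishes on $J_\alpha\cap T_{2e}$, and (G1) holds.

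By Proposition~\ref{machine}(1), there is an $\alpha$-small $B_\alpha$ satisfying (G2). Lemma~\ref{position}(2) now provides $r_\alpha\in R$ satisfying (G3), and then $s_\alpha\in R$ satisfying (G4).
\end{proof}

\begin{thm}\label{existence}
The ring $R$ has exactly $2^{|R|}$ extensions of type {\rm(PI)}, up to $R$-isomorphism. If $R=Q$, then it also has exactly $2^{|R|}$ non-artinian simple minimal extensions.
\end{thm}
\begin{proof}
Let $T^\circ=\bigoplus_{n\ge1}T_n$ for the first statement, and $T^\circ=T$ for the second. Make a list, of order type $\kappa$, of all pairs $(\tilde u,z)$ in $T^\circ$ with $\deg\tilde u\ge1$ and $z\in T_0+T_1$. Include $\kappa$ additional \emph{optional} entries, in which $\tilde u=x$ and $z$ may be chosen to be $0$ or $x$.

We go through the list, building a generic sequence. At the entry $(\tilde u,z)$, let $u$ be the leading component of $\tilde u$, and let $\alpha$ be the current length of the sequence. If $u\in J_\alpha$, do nothing. Otherwise, append the term $\rho_\alpha=\sum aucua'$ given by Lemma~\ref{extend}, and put
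\[
\tilde\rho_\alpha=\sum a\,\tilde u\,c\,\tilde u\,a'-z\in T^\circ .
\]
Its leading component is $\rho_\alpha$, since $d_\alpha\ge2$. Let $J$ and $\tilde J$ be the resulting ideals, and let $A=T^\circ/\tilde J$. By Corollary~\ref{pbw}, $T^\circ\cap(T_0+T_1)$ embeds in $A$.

Let $y\in A$ lie outside the image of $T^\circ\cap T_0$, and choose a representative $\tilde u$ of least degree. By Corollary~\ref{pbw}, its leading component is not in $J$. So a relation was imposed for every pair $(\tilde u,z)$. Hence the $R$-subrng generated by $y$ contains $T^\circ\cap(T_0+T_1)$, and therefore
\begin{equation}\label{generates}
y\text{ generates }A\text{ as an $R$-rng.}
\end{equation}
Proposition~\ref{machine}(3), applied to initial segments, and Corollary~\ref{pbw} also show the following. Left multiplication by $x$ on $T/\tilde J$ is injective, and it raises the least degree of a representative by one.

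In the first case, \eqref{generates} says that $A$ is a minimal $R$-rng. We have $x^2\ne0$ in $A$, and $ax\neq0$ for $0\ne a\in R$. Any nonzero $\phi\in\Hom_R(A,R)$ would be injective, by minimality. Then $\phi(x^2)=\phi(x\phi(x))$ would give $x(x-\phi(x))=0$ in $T/\tilde J$, which is impossible. So $E(R,A)$ has type (PI).

In the second case, \eqref{generates} shows that $R$ is a maximal subring of $A$. It also shows that a proper ideal of $A$ lies in $R$, and hence is zero. The element $x$ has zero right annihilator and no right inverse. So the simple ring $A$ is not artinian on either side.

Finally we count. No optional entry is skipped, since $x\notin J$, and the $\rho_\alpha$ do not depend on the optional choices. Different choices give different ideals $\tilde J$, because $x\notin\tilde J$. This produces $2^\kappa$ ideals. An $R$-isomorphism between two of the quotients is automatically $Q$-linear on both sides. Also, $\tilde J$ is determined by the $Q$-rng $A$ together with the image of $x$. So each isomorphism class accounts for at most $\kappa$ ideals, and there are $2^\kappa$ classes. In the first case we also use that $E(R,A)$ determines $A$ up to $R$-isomorphism \cite[Proposition 2.9]{DM}.

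There cannot be more classes. Every minimal extension is a quotient of the ring obtained by freely adjoining one element to $R$, and that ring has cardinality $\kappa$.
\end{proof}

We turn to arithmetic rings. The idea of the next proof, to use the centralizer of a separable element, comes from \cite{MS}.

\begin{lemma}\label{artinian}
Let $R$ be an arithmetic simple ring, and let $S$ be a prime minimal extension of $R$. Then $S$ is simple artinian. If $R$ is a field and $S$ is not commutative, then $R$ has a proper subfield of finite index.
\end{lemma}
\begin{proof}
Let $Z=Z(R)$. If $Z$ is central in $S$, then $S=R\otimes_ZL$, where $L$ is the centralizer of $R$. The algebra $L$ is a prime minimal extension of $Z$. It is generated by any $b\in L\setminus Z$, so it is a commutative domain. Since $b^2\in Z$ or $b\in Z[b^2]$, it is a finite field extension of $Z$. Hence $S$ is simple artinian.

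Otherwise, take $a\in Z\setminus Z(S)$. By minimality, its centralizer in $S$ is $R$. Let $F_0$ be the prime field, and let $L/F_0$ be a finite Galois extension that splits the minimal polynomial of $a$. The ring $S_L=S\otimes_{F_0}L$ is semiprime, since the Galois conjugates of a nilpotent ideal sum to an ideal extended from $S$.

In $S_L$ we have $a=\sum\lambda_ie_i$, with distinct $\lambda_i\in L$ and orthogonal idempotents $e_i$ summing to $1$. The centralizer of $a$ is thus $\bigoplus e_iS_Le_i=R\otimes_{F_0}L$, which is semisimple. So $1$ is a sum of orthogonal idempotents $f$ for which $fS_Lf$ is a division ring. In a semiprime ring, such an $f$ generates a minimal right ideal \cite[(21.16)]{La}. Therefore $S_L$ is semisimple, and the prime ring $S$ is artinian and hence simple.

If $R$ is a field and $S$ is not commutative, we are in the second case. Then $Z(S)\subseteq R$, and $R$ is the centralizer of the finite extension $Z(S)(a)$ of $Z(S)$. By the double centralizer theorem \cite[Theorem 4.3.2]{He}, $Z(S)(a)$ is the centralizer of $R$, and so equals $R$.
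\end{proof}

\begin{thm}\label{main}
Let $R$ be a prime Goldie ring or a moderate simple ring. Then $R$ has an extension of type {\rm(PI)} if and only if it is not arithmetic.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{existence}. Let $R$ be arithmetic, with quotient ring $Q$. Let $I$ be a minimal $R$-rng with $I^2\ne0$ and $\ann_R(I)=0$. Both one-sided annihilators of $I$ in $R$ are zero \cite[Lemma 2.1]{DM}.

For $0\ne z\in Z(R)$, the image and kernel of left multiplication by $z$ on $I$ are $R$-subrngs, and likewise on the right. So $z$ acts bijectively on both sides, and $I$ is a minimal $Q$-rng. The extension $E(Q,I)$ is not simple, so by Lemma~\ref{artinian} it is not prime. By the classification it has type (SI), that is, $I\cong Q$. Since $R$ is an $R$-subrng of $Q$, minimality gives $R=Q$. Hence $\Hom_R(I,R)\ne0$.
\end{proof}

The minimal $R$-rngs with annihilator $P$ are the minimal $R/P$-rngs with zero annihilator. Prime quotients of noetherian rings, and of rings with a polynomial identity, are Goldie. This gives the following, which contains part (4) of the theorem in the introduction. The ring $R$ need not be prime.

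\begin{cor}\label{sr}
Let $R$ be a ring that is noetherian or satisfies a polynomial identity, and let $P$ be a prime ideal of $R$. There is a minimal $R$-rng $I$ with $I^2\ne0$, $\ann_R(I)=P$ and $\Hom_R(I,R/P)=0$ if and only if $R/P$ is not arithmetic. \qed
\end{cor}

For instance, $\mathbb Z[t]$ has extensions of types (PI) and (SR), $\F_p[t]$ has the first type only, and rings of algebraic integers have neither. The next example shows that Theorem~\ref{main} fails for general prime rings.

\begin{example}\label{counter}
Let $A$ be the rng of $\mathbb N\times\mathbb N$ matrices over $\F_p$ with finitely many nonzero entries, and let $R=\F_p+A$. This ring is prime and satisfies no polynomial identity, so it is not arithmetic.

Let $I$ be a minimal $R$-rng with $I^2\ne0$ and $\ann_R(I)=0$. Then $AI=I=IA$, so $I$ is the rng of finitely supported matrices over $I_0=e_{11}Ie_{11}$. Each subrng of $I_0$ gives an $R$-subrng of $I$. Hence $I_0$ has no proper nonzero subrngs. As $I_0^2\neq0$, it follows that $I_0\cong\F_p$. So $I\cong A$, and $R$ has no extension of type (PI).
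\end{example}

\section{Minimal extensions of simple rings}\label{simple}

For a simple ring, the extensions of type (P) are the minimal extensions that are themselves simple. The next result, together with Proposition~\ref{overring} and Section~\ref{prime}, completes the proof of the theorem in the introduction.

\begin{thm}\label{simplethm}
Let $R$ be a moderate simple ring.
\begin{enumerate}
\item $R$ is a maximal subring of a non-artinian simple ring if and only if $R$ is not arithmetic.
\item $R$ is a maximal subring of a simple ring if and only if $R$ is not of the form $\M_n(\overline{\F}_p)$.
\end{enumerate}
The same statements hold for every simple Goldie ring.
\end{thm}
\begin{proof}
A simple Goldie ring is a subring of a simple artinian ring, and so is moderate. Statement (1) follows from Theorem~\ref{existence} and Lemma~\ref{artinian}. For (2), we may therefore assume that $R$ is arithmetic, with center $Z$.

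If $Z$ is not algebraically closed, choose a minimal finite field extension $L$ of $Z$. Then $R\otimes_ZL$ is a simple minimal extension of $R$.

If $Z$ is algebraically closed, then $R=\M_n(Z)$. The prime minimal extensions of $R$ are then the rings $\M_n(S)$, with $S$ a prime minimal extension of $Z$. The field $\overline{\mathbb Q}$ has a subfield $k_0$ of index $2$. The ring $S=\M_2(k_0)$ has left dimension $2$ over $\overline{\mathbb Q}$, and so is a minimal extension of it.

The field $\overline{\F}_p$ has no proper finite extension. By the Artin--Schreier theorem, it has no proper subfield of finite index either. So Lemma~\ref{artinian} and its proof show that it has no prime minimal extension.
\end{proof}

We now specialize to fields. Part (1) below answers Questions 6.10, 6.13 and 6.14 of \cite{DM} affirmatively. Parts (2) and (3) answer the two forms of Question 6.5.

\begin{cor}\label{fields}
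Let $k$ be a field, with prime field $F_0$.
\begin{enumerate}
\item If $k$ is not algebraic over $F_0$, then it has $2^{|k|}$ non-simple prime minimal extensions and $2^{|k|}$ non-artinian simple minimal extensions. If $k$ is algebraic over $F_0$, then it has none of either kind.
\item $k$ has no noncommutative prime minimal extension if and only if it is algebraic over $F_0$ and has no proper subfield of finite index. The field $\overline{\F}_p$ is an example.
\item $k$ has no noncommutative minimal extension if and only if $k=F_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is Theorem~\ref{existence} together with Lemma~\ref{artinian}. Part (2) follows from (1), Lemma~\ref{artinian}, and \cite[Lemma 6.6]{DM}. The last of these states that a field with a proper subfield of finite index has a minimal extension $\M_n(D)$, where $n>1$ and $D$ is a division ring.

For (3), a minimal extension of $F_0$ is generated by one element over a central subfield, and so is commutative. By (1), it remains to consider $k\ne F_0$ algebraic over $F_0$. Take $a\in k\setminus F_0$. The ring $k\otimes_{F_0}k$ is reduced, so some prime ideal $\mathfrak m$ omits $a\otimes1-1\otimes a$. This ideal is maximal, as the ring is integral over $k$. The simple bimodule $M=(k\otimes_{F_0}k)/\mathfrak m$ gives a noncommutative minimal extension $k\propto M$.
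\end{proof}

\begin{remark}
The introduction to \cite{Az2} describes a dichotomy for minimal extensions of artinian rings. Read literally, it leaves no room for a non-artinian simple minimal extension of a field. Corollary~\ref{fields} shows that this case must be allowed.
\end{remark}

Moderateness was used only in Lemma~\ref{position}(2). Theorem~\ref{simplethm}, and Theorem~\ref{main} for simple rings, therefore hold whenever the conclusion of that lemma does. We do not know whether any such condition is necessary.

\begin{q}
Is every simple ring other than the rings $\M_n(\overline{\F}_p)$ a maximal subring of a simple ring?
\end{q}

\begin{q}
Which prime rings outside the classes treated here have an extension of type (PI)? Which non-simple prime Goldie rings without a polynomial identity have an extension of type (P)?
\end{q}

\end{document}
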